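# Long differentials in framed Floer homology, and stability under Kirby moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lidman's framed Floer homology is the $E_2$ page of the spectral sequence of the Manolescu–Ozsváth link surgery hypercube. Lidman proved that it is an invariant of the framed link but not of the surgered manifold. We strengthen both statements. For every $n\ge2$ we construct $n$-component surgery presentations of $S^3$ for which all the possible higher differentials $d_2,\dots,d_n$ have arbitrarily large rank. More generally, for every closed oriented three-manifold and every Spin$^c$ structure, each page $E_r$ with $2\le r<\infty$ has unbounded rank on a single handleslide class of presentations. In the other direction, we prove that a Kirby move delays the spectral sequence by a bounded number of pages. The bound is sharp for blow-ups.

## 1. Introduction

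We work over $\mathbb F=\mathbb Z/2$, and Floer groups are completed in the variables $U$. Let $L\subset S^3$ be an oriented framed link, and let $S^3(L)$ be the result of surgery on it. The link surgery complex $C^-(L)$ of [MO] is a hypercube of chain complexes, with one variable $U_i$ for each component.

Mark one component and set its variable $U_*$ to zero. The resulting complex $\widehat C(L)$ has homology $\widehat{HF}(S^3(L))$. The cube filtration gives a spectral sequence $(E_r(L),d_r)$, which splits over the Spin$^c$ structures of $S^3(L)$. *Framed Floer homology* is $\widehat{FFH}(L)=E_2(L)$.

Let $\lambda(L)$ be the largest $r\ge 1$ with $d_r\neq0$, or $0$ if there is none. If $L$ has $n$ components, then $\lambda(L)\le n$.

### Previous results

* Lidman proved that $E_2$ is an invariant of the oriented framed link [L, Theorem 1.2]. It is independent of the marking, and is unchanged by adding a split $\pm1$-framed unknot [L, Propositions 5.2 and 1.6].
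* Lidman also proved that $E_2$ is not an invariant of $S^3(L)$ [L, Theorem 1.5]. His example is a pair of two-component presentations of the connected sum of the $0$-surgeries on the two trefoils. The ranks are $4$ and $6$, and the difference comes from a $d_2$ of rank one. He also notes that for the $0$-framed Borromean rings, $E_2$ has rank $8$ while $\widehat{HF}(T^3)$ has rank $6$.
* Zemke proved that the bordered module underlying the hypercube is an invariant of the link complement with its boundary parametrization [Z2]. This implies that every page is an invariant of the marked oriented framed link. Naturality was proved in [HMSZ].
* For plumbing trees, the $E_2$ page of $C^-(L)$ is lattice homology [OSS], which is isomorphic to $HF^-$ [Z3].

These results leave open whether some later page is a three-manifold invariant. They also leave open whether $E_2$ is an invariant for particular manifolds such as $S^3$, or is at least bounded in terms of the manifold. I know of no earlier example with $d_r\ne0$ for some $r\geq4$.

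### New results

Handleslide equivalence refers to the underlying unoriented framed links.

**Theorem A.** *For all $n\ge2$ and $N\ge1$ there is an $n$-component framed link $L$ with $S^3(L)=S^3$ and*
$$\operatorname{rank} d_r\ge N\qquad\text{for every } 2\le r\le n .$$
*It is handleslide equivalent to the split union of a $0$-framed Hopf link and $n-2$ unknots of framing $-1$.*

The range of $r$ is optimal, since $d_r=0$ for $r>n$.

**Theorem B.** *Let $B'$ be any framed link in $S^3$. Let $M=S^3(B')$, let $\mathfrak s\in\mathrm{Spin}^c(M)$, and let $n\ge2$. There is an integer $u\geq 0$ with the following property. For every $N$, the split union of $B'$, a $0$-framed Hopf link and $u$ unknots of framing $-1$ is handleslide equivalent to a link $L$ for which $d_2,\dots,d_n$ all have rank at least $N$ in the summand $\mathfrak s$. In particular,*
$$\dim E_r(L,\mathfrak s)\ \ge\ \dim\widehat{HF}(M,\mathfrak s)+2N(n-r+1)\qquad(2\le r\le n).$$

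Thus invariance fails, by an unbounded amount, for every manifold, every Spin$^c$ structure and every finite page $r\geq2$. It fails even when the four-dimensional trace of the surgery is held fixed. Theorems A and B hold for every marking. Their rank bounds on the differentials also hold for the spectral sequence of $C^-(L)$.

The next theorem extends the invariance theorem from isotopies to Kirby moves. Dimensions are allowed to be infinite.

**Theorem C.** *Let $J\subset L$ and $J'\subset L'$ be sublinks containing the marked components. Put $a=|L\setminus J|$ and $a'=|L'\setminus J'|$. Suppose that an orientation-preserving diffeomorphism $S^3(L\setminus J)\to S^3(L'\setminus J')$ carries $J$ to $J'$, respecting orientations, framings and markings. Then*
$$\dim E_{r+a+a'}(L)\le\dim E_r(L')\quad(r\ge1),\qquad |\lambda(L)-\lambda(L')|\le a+a' .$$
*For $a'=0$ and every $a$, the constant $a+a'$ is best possible in both inequalities.*

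The case $a=a'=0$ is the known invariance of the pages. For an arbitrary blow-up or blow-down of an unmarked component, $a+a'=1$. For any number of handleslides over one unmarked component, $a+a'=2$. Remark 6.1 explains how to dispense with the marking.

Theorem C is deduced from Zemke's theorem. Theorems A and B do not use it. Their proof starts from Lidman's observation that differentials into the lowest filtration level are related to the vanishing of a cobordism map [L, §11]. The new ingredient is a way of postponing such a differential by a prescribed number of pages, using blow-ups that tie trefoils into the link.

## 2. Quoted results

Let $L=K_1\cup\dots\cup K_p$ have linking matrix $\Lambda$, with the framings on the diagonal. Write $v\cdot w=v^T\Lambda w$. For $I\subset\{1,\dots,p\}$, let $L_I$ be the corresponding sublink, and let $e_I=\sum_{i\in I}e_i\in\mathbb Z^p$. Let $W(L)$ be the two-handle cobordism from $S^3$ to $S^3(L)$.

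A vector $c\in\mathbb Z^p$ is *characteristic* if $c_i\equiv\Lambda_{ii}\pmod 2$ for all $i$. We write $c(v)=\sum c_iv_i$. The characteristic vectors are the Chern classes of the Spin$^c$ structures on $W(L)$. Their classes modulo $2\Lambda\mathbb Z^p$ correspond to the Spin$^c$ structures on $S^3(L)$.

### The surgery complex

Fix a complete system of hyperboxes with one pair of basepoints and one variable for each component, for example a basic system. In [MO] the summands of the complex are indexed by $\mathbf s\in\mathbb H(L)$ and a deleted sublink. We instead use the characteristic vector $c=2\mathbf s-\Lambda e_{\{1,\dots,p\}}$ and the set $I$ of components that remain. These are the coordinates of lattice homology (compare [OSS]). Then
$$C^-(L)=\bigoplus_I\prod_c A(c,I),\qquad D|_{A(c,I)}=\sum_{S\subset R\subset I}\Phi^{R,S},$$
where
$$\Phi^{R,S}\colon A(c,I)\to A(c+2\Lambda e_S,\ I\setminus R).$$
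The map $\Phi^{R,S}$ is the map of [MO] for the sublink $L_R$ with the components in $S$ reversed, and $\Phi^{\emptyset,\emptyset}$ is the internal differential.

The filtration level $F_q$ consists of the summands with $|I|\le q$. A hat denotes the quotient by $U_*$.

**(F1) The summands** [MO, §3], [Z1, §6]. The complex $A(c,I)$ is free and finitely generated over $\mathbb F[[U_1,\dots,U_p]]$, and has a Maslov grading $\operatorname{gr}$. For $I=\emptyset$ its homology is $\mathbb F[[U]]$, generated in degree $0$, and each $U_i$ acts as $U$.

For $I\neq\emptyset$, consider the full link Floer complex $\mathcal{CFL}(L_I)$ over $\mathbb F[\mathcal U_i,\mathcal V_i:i\in I]$. The variable $\mathcal U_i$ lowers $\operatorname{gr}$ by $2$ and the Alexander grading $A_i$ by $1$. The variable $\mathcal V_i$ preserves $\operatorname{gr}$ and raises $A_i$ by $1$. The graded homology of $A(c,I)$ is that of the completed part of $\mathcal{CFL}(L_I)$ in Alexander grading $s$, where
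$$s_i=\tfrac12(c_i+e_i\cdot e_I)\qquad(i\in I).$$

**(F2) Degrees** [MO, §9], [Z1, §6]. The map $\Phi^{R,S}$ is homogeneous of degree
$$|R|-1-c(e_S)-e_S\cdot e_S .$$

Here is the translation into our coordinates. The map has degree $|R|-1$ if its source is given the Maslov grading of the link with the components in $S$ reversed. By [Z1, Lemma 6.4], that grading is
$$\operatorname{gr}-2\sum_{i\in S}s_i+\operatorname{lk}(L_S,L_{I\setminus S})=\operatorname{gr}-c(e_S)-e_S\cdot e_S .$$

**(F3) Cobordism maps** [MO, §14]. Suppose that $L_I$ has unimodular linking matrix. The summands $A(c+2\Lambda v,I')$ with $v\in\mathbb Z^I$ and $I'\subset I$ form a subcomplex $C^-_I(c)\subset F_{|I|}C^-(L)$, whose homology is $HF^-(S^3(L_I))$. The inclusion $A(c,\emptyset)\to C^-_I(c)$ induces the cobordism map of $W(L_I)$ in the Spin$^c$ structure given by $c|_I$.

### Link Floer homology

For an oriented link $L$, define
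$$\Delta(L)=\max\Big\{d-\sum_i h_i\ :\ \widehat{HFL}_d(L,h)\ne0\Big\},\qquad \Delta(\emptyset)=0 .$$

**(F4)** The number $\Delta$ is additive under connected sums and split unions, by the Künneth formula [OS3, §11]. A split union is obtained by connected sums with the two-component unlink, which has $\Delta=0$.

If $L$ is quasi-alternating with $p$ components, for example non-split alternating, then
$$\Delta(L)=\tfrac12\big(\sigma(L)-p+1\big).$$
This is the thinness theorem of [MO2], combined with the grading shift in [OS3, Theorem 1.1]. Our convention is that the right-handed trefoil $T$ has $\sigma(T)=-2$, so $\Delta(T)=-1$.

### Standard facts about cobordism maps

**(F5)** We use the following facts from [OS2].

* The map of $(S^3\times[0,1])\#\overline{\mathbb{CP}}^2$ is the identity when $c_1$ evaluates to $\pm1$ on the exceptional sphere.
* A cobordism with $b_2^+>0$ induces zero on $HF^\infty$.
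* For a cobordism $W$ between homology spheres, $F_{W,\mathfrak t}$ has degree $c_1(\mathfrak t)^2/4$ plus a constant depending only on $W$.
* The composite $F_{W_2,\mathfrak t_2}\circ F_{W_1,\mathfrak t_1}$ is the sum of the maps $F_{W_1\cup W_2,\mathfrak t}$ over all $\mathfrak t$ that restrict to $\mathfrak t_1$ and $\mathfrak t_2$.

We also use the adjunction inequality. Suppose that $Y$ contains a closed oriented surface $\Sigma$ of genus $g\geq1$ with $|\langle c_1(\mathfrak s),\Sigma\rangle|>2g-2$. Then $HF^+(Y,\mathfrak s)=0$ by [OS1, Theorem 7.1]. The completed group $HF^-(Y,\mathfrak s)$ also vanishes, because it is isomorphic to $HF^+(Y,\mathfrak s)$ when $\mathfrak s$ is non-torsion [MO, §2].

## 3. Two lemmas

**Lemma 3.1.** *We have $H_d(\widehat A(c,I))=0$ whenever*
$$d>\Delta(L_I)+\tfrac12\big(c(e_I)+e_I\cdot e_I\big).$$

*Proof.* We first prove the bound for $A(c,I)$. It is clear when $I=\emptyset$.

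Otherwise, cancel the arrows with coefficient $1$ in $\mathcal{CFL}(L_I)$. This gives a homotopy equivalent free complex whose basis is a homogeneous basis of $\widehat{HFL}(L_I)$. Its part in Alexander grading $s$ is spanned by the elements $\prod\mathcal U_i^{a_i}\mathcal V_i^{b_i}\,x$, where $x$ is a basis element and $A_i(x)-a_i+b_i=s_i$.

We have $2a_i\ge a_i\ge A_i(x)-s_i$. Such an element therefore has degree
$$\operatorname{gr}(x)-2\sum a_i\ \le\ \operatorname{gr}(x)-\sum A_i(x)+\sum s_i\ \le\ \Delta(L_I)+\sum s_i .$$
By (F1), $\sum s_i=\frac12(c(e_I)+e_I\cdot e_I)$.

The bound for $\widehat A$ now follows from the exact sequence $H_d(A)\to H_d(\widehat A)\to H_{d+1}(A)$. ∎

**Lemma 3.2.** *There is an oriented link $G=T\cup O$, with $T$ the right-handed trefoil and $O$ an unknot, such that:*

1. *$\operatorname{lk}(T,O)=0$;*
2. *blowing down $O$ with framing $-1$ turns $T$ into an unknot;*
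3. *$\Delta(G)\le-1$.*

*Proof.* Write $\mathsf M(r_1,\dots,r_j)$ for the numerator closure of the sum of the rational tangles $r_1,\dots,r_j$. Its determinant is $|\sum r_i|$ times the product of the denominators. Fix the mirror convention by requiring that the denominator closure of $\frac23$ be $T$. Put
$$G=\mathsf M(\tfrac12,-\tfrac12,\tfrac23).$$

The sum of the tangles $\frac12$ and $-\frac12$ consists of two vertical strands encircled by a small unknot $O$. Deleting $O$ from $G$ leaves the denominator closure of $\frac23$, which is $T$. The tangle $\frac23$ joins its two upper endpoints, so the two vertical strands are oppositely oriented. This proves (1).

A full twist along the disc bounded by $O$ turns $T$ into one of the two-bridge knots $\mathsf M(\pm\frac12,\frac23)$. The knot $\mathsf M(-\frac12,\frac23)$ has determinant $1$, so it is the unknot. The knot $Q=\mathsf M(\frac12,\frac23)$ has determinant $7$.

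A left-handed full twist on two oppositely oriented strands amounts to changing a negative crossing to a positive one. This cannot increase the signature, so it cannot unknot $T$. Hence the left-handed twist gives $Q$, and $\sigma(Q)\le-2$. The right-handed twist is the blow-down of a $-1$-framed $O$, and it gives the unknot. This proves (2).

Choose a crossing in the tangle $\frac12$. Its two resolutions are
$$\mathsf M(1,-\tfrac12,\tfrac23)=Q\qquad\text{and}\qquad \mathsf M(0,-\tfrac12,\tfrac23)=\text{unknot}.$$
Both are alternating knots, and $\det G=8=7+1$. So $G$ is quasi-alternating.

The chosen crossing is between $T$ and $O$, so we may orient $O$ to make $Q$ the oriented resolution. An oriented resolution changes the signature by at most one. Hence $\sigma(G)\le-1$, and (3) follows from (F4). ∎

## 4. A survival criterion

Let $B=K_1\cup\dots\cup K_\ell$ be a framed link, and let $m=(m_1,\dots,m_\ell)$ be a tuple of nonnegative integers. Form a link $L=B(m)$ as follows. For each $i$, take the connected sum of $K_i$ with $m_i$ copies of $G$, along their trefoil components and inside disjoint small balls. Keep the framing of $K_i$, and give each copy of $O$ the framing $-1$. We also allow $L$ to contain additional split $-1$-framed unknots.

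We call the $\ell$ original components the *base components*, and all the others *circles*. The circles form an unlink. The linking matrix of $L$ is $\Lambda_B\oplus(-\mathrm{Id})$, and blowing down all the circles gives $B$.

Let $I$ be a set of components of $L$, and let $I_0\subset I$ be its set of base components. The link $L_I$ is obtained from $B_{I_0}$ by $\sum_{i\in I_0}m_i$ connected sums, each with $T$ or with $G$, and a split union with an unlink. By (F4) and Lemma 3.2,
$$\Delta(L_I)\le\Delta(B_{I_0})-\sum_{i\in I_0}m_i. \tag{1}$$

For a characteristic vector $b$ of $B$, let $(b,\mathbf 1)$ be its extension by $1$ on every circle. Choose a degree-zero cycle $x_b^-\in A((b,\mathbf 1),\emptyset)$ that generates the homology. Let $x_b\in F_0\widehat C(L)$ be its reduction modulo $U_*$.

For $\varepsilon\in\{0,\pm1\}^\ell$ with support $I_0$, put
$$\beta(b,\varepsilon)=\Delta(B_{I_0})+\frac{e_{I_0}\cdot e_{I_0}+\varepsilon\cdot\varepsilon}{4}+\frac{b(\varepsilon)}2-\sum_{i\in I_0}m_i .$$

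**Proposition 4.1.** *Fix $q\ge0$. Consider the characteristic vectors $b$ of $B$ such that $\beta(b,\varepsilon)\le-q$ for every $\varepsilon\ne0$. The corresponding classes $[x_b]$ are linearly independent in $H(F_q\widehat C(L))$.*

*Proof.* Fix one such $b$, and put $c_0=(b,\mathbf 1)$. We construct a chain map from $F_q\widehat C(L)$ that sends $x_b$ to a nonzero homology class and sends $x_{b'}$ to zero for all $b'\ne b$. This suffices.

*Step 1: a graded cover.* Let $p$ be the number of components of $L$, and define
$$\widetilde C=\bigoplus_I\prod_{v\in\mathbb Z^p}\widehat A(c_0+2\Lambda v,I).$$
Its differential is the sum of the maps $\Phi^{R,S}$, now regarded as maps from the summand $(v,I)$ to the summand $(v+e_S,I\setminus R)$. Think of $(v,I)$ as the cube $v+[0,1]^I\subset\mathbb R^p$. The differential then maps each cube to itself and its faces.

This differential squares to zero, because the hypercube relations of [MO] hold separately for each oriented sublink. The formula $(\rho y)_{(v,I)}=y_{(c_0+2\Lambda v,I)}$ defines a filtered chain map $\rho\colon\widehat C(L)\to\widetilde C$. If $\Lambda$ is nondegenerate, $\rho$ is simply the projection to one Spin$^c$ summand.

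Put $f(v)=c_0(v)+v\cdot v$ for $v\in\mathbb R^p$. Grade the summand $(v,I)$ by
$$\deg=\operatorname{gr}+|I|+f(v).$$
With $c=c_0+2\Lambda v$, we have $f(v+e_S)-f(v)=c(e_S)+e_S\cdot e_S$. By (F2), the differential of $\widetilde C$ therefore has degree $-1$. The complex $\widetilde C$ is the direct product of its homogeneous parts.

We also have $f(v+\frac12e_I)=f(v)+\frac12c(e_I)+\frac14e_I\cdot e_I$. By Lemma 3.1, the homology of the summand $(v,I)$ lies in degrees at most
$$|I|+\Delta(L_I)+\tfrac14\,e_I\cdot e_I+f\big(v+\tfrac12e_I\big). \tag{2}$$

*Step 2: a subquotient.* Let $\Pi\subset\mathbb R^p$ be the subspace on which all the base coordinates vanish. The cubes with $|I|\le q$ or $I_0=\emptyset$ form a subcomplex of $\widetilde C$ that contains $\rho(F_q\widehat C(L))$. Among these cubes, those disjoint from $\Pi$ form a smaller subcomplex. Let $X$ be the quotient of the first subcomplex by the second.

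We obtain a chain map $\bar\rho\colon F_q\widehat C(L)\to X$. If $v\in\Pi\cap\mathbb Z^p$, then the base part of $c_0+2\Lambda v$ is $b$, and $c_0+2\Lambda v=c_0$ only for $v=0$. Hence $\bar\rho(x_{b'})=0$ for $b'\ne b$. Moreover, $\bar\rho(x_b)$ is the copy of $x_b$ at the vertex $0$, which has degree $0$.

The cubes contained in $\Pi$ form a subcomplex $Z\subset X$. It is a copy of $\widehat C_{I}(c_0)$, where $I$ is the set of all circles. By (F3) and the blow-up formula, the inclusion $A(c_0,\emptyset)\to C_I^-(c_0)$ is a quasi-isomorphism. Since $U_*$ acts injectively on both complexes, it remains a quasi-isomorphism modulo $U_*$. Thus $x_b$ is nonzero in $H_0(Z)$.

*Step 3: the degree estimate.* Let $(v,I)$ be a cube of $X/Z$. Then $|I|\le q$, the set $I_0$ is nonempty, and the cube meets $\Pi$. So the base part of its centre $v+\frac12e_I$ is $\frac12\varepsilon$, for some $\varepsilon\in\{0,\pm1\}^\ell$ with support $I_0$.

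The last two terms of (2) split into a contribution from the base and one from each circle. The base contributes
$$\tfrac14\,e_{I_0}\cdot e_{I_0}+\tfrac12\,b(\varepsilon)+\tfrac14\,\varepsilon\cdot\varepsilon .$$
For a circle, let $z$ be the corresponding coordinate of the centre.

* If the circle is not in $I$, then $z\in\mathbb Z$, and it contributes $z-z^2\le0$.
* If the circle is in $I$, it contributes $z-z^2-\frac14\le0$.

Together with (1), this shows that (2) is at most $|I|+\beta(b,\varepsilon)\le0$.

The filtration of $X/Z$ by $|I|$ is finite, and the homology of its associated graded complex vanishes in positive degrees. Hence $H_1(X/Z)=0$. The map $H_0(Z)\to H_0(X)$ is therefore injective, and $\bar\rho(x_b)$ is nonzero in homology. ∎

## 5. Proof of Theorems A and B

### 5.1. The links

Fix $n\ge2$ and $N\geq1$, and choose an odd integer $k\ge N+2n-2$.

Let $K_1$ be an unknot, and let $K_2$ be a parallel copy with the same orientation and $\operatorname{lk}(K_1,K_2)=-k$. Give these components the framings $-k-1$ and $-k+1$. The resulting framed link $P_k$ has linking matrix
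$$\begin{pmatrix}-k-1&-k\\-k&-k+1\end{pmatrix},$$
of determinant $-1$. It is the smooth form of a cancelling pair of contact surgeries [DG].

As an oriented link, $P_k$ is the negative torus link $T(2,-2k)$. It is alternating and has signature $2k-1$. Thus $\Delta(P_k)=k-1$.

Subtract the handle $K_1$ from $K_2$ by the obvious slide. The curve $K_2$ differs from the framing curve of $K_1$ by one meridian. So the slide turns $K_2$ into a meridian of $K_1$, with framing $(e_2-e_1)\cdot(e_2-e_1)=0$. Sliding $K_1$ over this meridian changes its framing by $\pm2$. As $k$ is odd, $P_k$ is handleslide equivalent to the $0$-framed Hopf link.

Define
$$L_{n,k}=P_k(0,n-2).$$
In words, we tie $n-2$ trefoils into $K_2$, each with its unknotting circle. This link has $n$ components.

Sliding the two strands that pass through a circle over that circle splits it off and performs the blow-down on the rest of the link. Hence $L_{n,k}$ lies in the handleslide class stated in Theorem A, and $S^3(L_{n,k})=S^3$.

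Now fix $r$ with $2\le r\le n$, and put $g=n-r$. Consider the characteristic vectors
$$b_j=(j,\ j+2g),\qquad j\text{ even},\quad |j|\le k-2n+1 .$$
There are $k-2n+2\ge N$ of them.

### 5.2. The classes survive to level $r-1$

**Lemma 5.1.** *For every $\varepsilon\neq0$, we have $\beta(b_j,\varepsilon)\le1-r$.*

*Proof.* Both components of $P_k$ are unknots, and $(e_1+e_2)\cdot(e_1+e_2)=-4k$. Using $g=n-r$ and $|j|\le k-2n+1$, we obtain the following table.

| $\varepsilon$ | $\beta(b_j,\varepsilon)$ | upper bound |
|---|---|---|
| $\pm e_1$ | $\frac12(-k-1\pm j)$ | $-n$ |
| $\pm e_2$ | $\frac12(-k+1\pm(j+2g))-(n-2)$ | $3-n-r$ |
| $\pm(e_1+e_2)$ | $(k-1)-2k\pm(j+g)-(n-2)$ | $2-2n-r$ |
| $\pm(e_2-e_1)$ | $(k-1)-k\pm g-(n-2)$ | $1-r$ |

Since $2\le r\le n$, each bound is at most $1-r$. ∎

### 5.3. The classes die at level $r$

Let $I$ consist of $K_1$, $K_2$ and any $r-2$ of the circles. Then $|I|=r$, and the corresponding sublink $L_I$ of $L_{n,k}$ has unimodular linking matrix.

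**Lemma 5.2.** *Each $x_{b_j}^-$ is a boundary in $C^-_I((b_j,\mathbf 1))$.*

*Proof.* Put $W=W(L_I)$, and let $\mathfrak t$ be the Spin$^c$ structure given by $(b_j,\mathbf 1)$. By (F3), we must show that $F_{W,\mathfrak t}=0$ on $HF^-$.

Split off the $r-2$ circles by handleslides. This unties $r-2$ of the trefoils, leaving $g$ of them in $K_2$. Then slide $K_2$ over $K_1$ as above. The new component is a $0$-framed meridian of $K_1$ with $g$ local trefoils. Its handle represents the class $e_2-e_1\in H_2(W)$.

Suppose first that $g=0$. Then $W$ is a cobordism from $S^3$ to $S^3$ with $b_2^+=1$, so it induces zero on $HF^\infty$. The map $HF^-(S^3)\to HF^\infty(S^3)$ is injective, and hence $F_{W,\mathfrak t}=0$.

Now suppose that $g\ge1$. Attach the $0$-framed handle first. This gives a decomposition $W=W_1\cup_YW_2$ with $Y=S^3_0(\#^gT)$. A capped Seifert surface $\Sigma\subset Y$ has genus $g$, and
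$$|\langle c_1(\mathfrak t),\Sigma\rangle|=b_j(e_2-e_1)=2g .$$
By the adjunction inequality, $HF^-(Y,\mathfrak t|_Y)=0$.

The Spin$^c$ structures on $W$ that agree with $\mathfrak t$ on both $W_1$ and $W_2$ are $\mathfrak t_i=\mathfrak t+i\,PD[\Sigma]$, for $i\in\mathbb Z$. The composition law gives
$$\sum_{i\in\mathbb Z} F_{W,\mathfrak t_i}=0.$$
Both ends of $W$ are homology spheres, and $c_1(\mathfrak t_i)^2=c_1(\mathfrak t)^2\pm8gi$. The terms of the sum thus have pairwise different degrees, so each of them vanishes. ∎

### 5.4. Proof of Theorem A

In the spectral sequence of a filtered complex with $F_{-1}=0$, the image of $d_r$ in filtration level zero is
$$\frac{\ker\big(H(F_0)\to H(F_r)\big)}{\ker\big(H(F_0)\to H(F_{r-1})\big)}. \tag{3}$$

By Lemma 5.2, the classes $[x_{b_j}]$ lie in the numerator. By Lemma 5.1 and Proposition 4.1 with $q=r-1$, they are linearly independent modulo the denominator. Hence $\operatorname{rank}d_r\ge N$. The link $L_{n,k}$ does not depend on $r$, so this holds for all $2\le r\le n$ at once.

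The same argument applies to $C^-$. The classes $[x^-_{b_j}]$ vanish in $H(F_rC^-)$ by Lemma 5.2. They are independent in $H(F_{r-1}C^-)$ because their reductions are independent in $H(F_{r-1}\widehat C)$. ∎

### 5.5. Proof of Theorem B

Let $B'$ have $\ell'$ components, and choose a characteristic vector $b'$ representing $\mathfrak s$. There are finitely many $\varepsilon'\in\{0,\pm1\}^{\ell'}$. So we can choose $m'\geq0$ large enough that the function $\beta'$ associated with $B'(m',\dots,m')$ satisfies
$$\beta'(b',\varepsilon')\le1-n\qquad\text{for all }\varepsilon'\ne0 .$$
This choice does not depend on $k$ or $N$. Put
$$L=L_{n,k}\sqcup B'(m',\dots,m'),\qquad u=n-2+\ell'm' .$$
As in §5.1, the link $L$ lies in the stated handleslide class.

The link $L$ arises from the construction of §4, with base $P_k\sqcup B'$. Every term in the definition of $\beta$ is additive under split union. Hence
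$$\beta\big((b_j,b'),(\varepsilon,\varepsilon')\big)=\beta(b_j,\varepsilon)+\beta'(b',\varepsilon').$$
Each term on the right is zero if its second argument is zero, and is at most $1-r$ otherwise. So the sum is at most $1-r$ whenever $(\varepsilon,\varepsilon')\neq0$. By Proposition 4.1, the classes $[x_{(b_j,b')}]$ are independent in $H(F_{r-1}\widehat C(L))$.

The link $L_I$ of §5.3 is a sublink of $L$. By (F3) and the vanishing of the cobordism map proved in Lemma 5.2, these classes are zero in $H(F_r\widehat C(L))$. They all lie in the summand $\mathfrak s$. By (3), $d_r$ has rank at least $N$ in that summand. As before, the same holds for $C^-$.

Finally, $\dim E_r=\dim E_{r+1}+2\operatorname{rank}d_r$ in each summand, and the spectral sequence converges to $\widehat{HF}(M,\mathfrak s)$. This gives the stated inequality. ∎

## 6. Proof of Theorem C

We use the following results of Zemke. In this section all surgery complexes are built with the arc convention of [Z2, Remark 1.4].

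**(F6)** A framed link $J$ in a closed oriented three-manifold $Y$ has a type-$D$ module $\mathcal X(Y,J)$ over $\mathcal K^{\otimes|J|}$. The algebra $\mathcal K$ has two idempotents, satisfying $\mathbf I_0\,\mathcal K\,\mathbf I_1=0$, and a central element $U$. Taking the box tensor product with a certain $\mathcal K$-module $\mathcal D_0$, once for each component, gives the surgery hypercube. Its vertices correspond to the idempotents of $\mathcal K^{\otimes |J|}$ [Z1, Z2].

The homotopy type of $\mathcal X(Y,J)$ is an invariant of the oriented framed link $(Y,J)$ [Z2, Theorem 1.3]. Tensoring with $\mathcal D_0$ along one component gives the module of the remaining link in the manifold obtained by surgery on that component [Z2, Theorem 1.5].

*Step 1: a common filtration.* Let $\mathcal G_q\subset\widehat C(L)$ consist of the summands for which $I$ contains at most $q$ components of $J$. Then
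$$F_q\subset\mathcal G_q\subset F_{q+a}.$$
Define $F'_q\subset\mathcal G'_q\subset F'_{q+a'}$ in $\widehat C(L')$ in the same way.

Tensor $\mathcal X(S^3,L)$ with $\mathcal D_0$ along $L\setminus J$, and tensor $\mathcal X(S^3,L')$ with $\mathcal D_0$ along $L'\setminus J'$. By (F6) and the hypothesis, the two resulting modules are homotopy equivalent over $\mathcal K^{\otimes|J|}$.

Now tensor with $\mathcal D_0$ along the remaining components. The resulting chain maps and homotopies respect the partial order on $\{0,1\}^{|J|}$, because $\mathbf I_0\mathcal K\mathbf I_1=0$. They commute with $U_*$, because the marked component lies in $J$ and $U$ is central. We obtain isomorphisms
$$H(\mathcal G_q)\cong H(\mathcal G'_q)$$
that are compatible with the inclusions as $q$ increases.

*Step 2: an interleaving.* We use the idea of interleaving from persistent homology [CCGGO]. Let $P=\bigoplus_{q\ge0}H(F_q)$. This is a graded $\mathbb F[t]$-module, where $t$ is induced by the inclusions $F_q\subset F_{q+1}$. Define $P'$ similarly. The composites
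$$H(F_q)\to H(\mathcal G_q)\cong H(\mathcal G_q')\to H(F'_{q+a'})$$
define a module map $\varphi\colon P\to P'$. The inverse isomorphisms similarly define $\psi\colon P'\to P$. By construction,
$$\psi\varphi=t^{a+a'},\qquad\varphi\psi=t^{a+a'}. \tag{4}$$

*Step 3: the pages.* Put $P_r=t^{r-1}P$. The $r$-th exact couple of the filtration gives an exact sequence
$$0\to P_r/tP_r\to E_r(L)\to\ker(t|_{P_r})\to0. \tag{5}$$
The grading of $P_r$ is bounded below. Hence $E_r(L)$ is finite-dimensional exactly when $P_r$ is finitely generated.

In that case $P_r$ is a direct sum of cyclic graded modules. Let $\mu(P_r)$ be their number, which is the minimal number of generators. Exactly $h=\dim H(\widehat C(L))$ of them are free. So (5) gives
$$\dim E_r(L)=2\mu(P_r)-h .$$
The same formula holds for $L'$, and $h$ is the same by Step 1.

To prove the first inequality, we may assume that $E_r(L')$ is finite-dimensional. By (4),
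$$P_{r+a+a'}=\psi\big(t^{r-1}\varphi(P)\big)\subset\psi(P'_r).$$
Over a principal ideal domain, the minimal number of generators does not increase on passing to a submodule or a quotient. Thus $\mu(P_{r+a+a'})\le\mu(P_r')$, which proves the first inequality.

*Step 4: the length.* The differential $d_r$ is the composite
$$E_r\twoheadrightarrow\ker(t|_{P_r})\to P_r/tP_r\hookrightarrow E_r .$$
It vanishes exactly when $\ker t\cap P_r\subset P_{r+1}$. Since $\bigcap_rP_r=0$, the differentials $d_r,d_{r+1},\dots$ all vanish exactly when $P_r$ is torsion-free. Therefore $\lambda(L)$ is the least $e\ge0$ with $t^e\operatorname{Tors}P=0$.

By (4),
$$t^{\lambda(L')+a+a'}\operatorname{Tors}P=\psi\big(t^{\lambda(L')}\varphi(\operatorname{Tors}P)\big)=0 .$$
So $\lambda(L)\le\lambda(L')+a+a'$. Exchanging the roles of $L$ and $L'$ completes the proof of the second inequality.

*Step 5: sharpness.* Given $a$, put $n=a+2$ and choose an odd $k\ge2n-1$. Take $L=L_{n,k}$, with $J$ its two base components, and take $L'=J'=P_k$. Mark $K_1$ in both links. Blowing down the $a$ circles gives the required diffeomorphism, with $a'=0$.

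Since $P_k=L_{2,k}$, §5.4 gives $\lambda(L)=a+2$ and $\lambda(L')=2$. So the second inequality is an equality. Moreover,
$$\dim E_{a+2}(L)>1=\dim E_3(L'),$$
so the shift in the first inequality cannot be reduced. ∎

**Remark 6.1.** For an unmarked link $L$, let $L^+$ be its split union with a marked $-1$-framed unknot. The spectral sequence $E_r(L^+)$ involves no choice of marking, and $E_2(L^+)\cong\widehat{FFH}(L)$ by [L, Propositions 1.6 and 5.2]. Theorem C then applies to every Kirby move on $L$:

* a blow-up or blow-down, with any number of strands, changes $\lambda(L^+)$ by at most $1$;
* any number of handleslides over one component changes $\lambda(L^+)$ by at most $2$.

The rank bounds of Theorems A and B also hold for $L^+$, because Proposition 4.1 allows additional split circles.
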